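# Anomalous exponents of arbitrary order for a passive vector field with pressure in $d$ dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transverse vector field with pressure, advected by a white-in-time Gaussian velocity with roughness exponent $\varepsilon$, is considered. The anomalous exponent $\Delta_n=\varepsilon\delta_n+O(\varepsilon^2)$ of its structure function of order $2n$ is an eigenvalue of a mixing matrix whose size grows rapidly with $n$. For $d\ge3$ it has been known only for finitely many $n$. Here all these matrices are treated at once, as restrictions of the generator of a diffusion on traceless matrices. For every integer $d\ge3$ and every $n\ge2$, the leading exponent is shown to be real, simple and isotropic, and to satisfy $-2n(n-1)/(d+2)<\delta_n<0$. The coefficients of $n^2$ and $n$ in $\delta_n$ are found in closed form for every $d$, and the remainder is proved to be bounded. In three dimensions,
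$$\delta_n=-\frac{19+\sqrt{105}}{84}\,n^2+0.5142\ldots\,n+O(1).$$
In the $O(1/d)$ approximation, the leading exponent is enclosed in a narrow interval for all $n$, and the correction exponents are shown to repeat the spectra of the lower-order families.

## I. INTRODUCTION

Passive advection is the setting in which turbulent intermittency is best understood [1]. For a scalar in Kraichnan's rapid-change ensemble, the first-order anomalous exponents of all even structure functions follow from one formula [2],
$$\delta_n^{\rm sc}=-\frac{2n(n-1)}{d+2}.\tag{1.1}$$
In the renormalization group (RG) language, the reason is that a single composite operator, a power of the dissipation rate, is responsible for each exponent [3]. For the Navier–Stokes (NS) equation the corresponding operators mix, and no such formula is available.

A linear model that retains both the mixing and the pressure was studied by Adzhemyan, Antonov and Runov [4] and by Arad and Procaccia [5]:
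$$\partial_t\theta_i+(v_j\partial_j)\theta_i+\partial_i\mathcal P=\nu_0\partial^2\theta_i+f_i,\qquad\partial_i\theta_i=\partial_iv_i=0.\tag{1.2}$$
The force acts at a large scale $L$. The velocity is Gaussian and white in time, with spectrum proportional to $k^{-d-\varepsilon}$. According to [4], the longitudinal structure functions behave in the inertial range as
$$S_{2n}\propto r^{n(2-\varepsilon)}(r/L)^{\Delta_n},\qquad\Delta_n=\varepsilon\delta_n+O(\varepsilon^2),\tag{1.3}$$
where $\Delta_n$ is the lowest critical dimension in the family $(\partial\theta)^{2n}$.

Reference [4] treated $n=2$ for general $d$, and $n\le6$ to order $1/d$. In two dimensions the matrices are triangular, and the problem was solved for all $n$ [6]. In three dimensions Novikov reached $n=9$, which involves 154 operators [7]. To order $1/d$, Adzhemyan, Antonov, Gol'din and Kompaniets reached $n=28$ numerically and inferred empirical large-$n$ formulae from the data [8]. To our knowledge, no formula for $\delta_n$ at high order has been available in any finite dimension $d\ge3$.

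We take from [4] the representation (1.3) and the one-loop counterterm, and prove statements about the resulting matrices. All results concern the coefficient $\delta_n$. Thus $\varepsilon\to0$ is taken before $n\to\infty$, and nothing is claimed about high orders at fixed $\varepsilon$.

The tools have a history. The first-order operator of the scalar problem was analysed as a differential operator in [2]. The positivity argument is familiar from the theory of moment Lyapunov exponents [9]. The treatment of large $n$ follows the asymptotic theory of principal eigenvalues with small diffusion [10], and resembles the semiclassical theory of operators with many fields [11]. What has to be supplied here is the solution of the associated variational problem.

The paper is arranged as follows. In Sec. II the mixing matrices are identified with a diffusion operator. In Sec. III we show that the leading eigenvalue is simple and isotropic, and that $\delta_n$ is strictly concave in $n$.

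Section IV contains the main results. For all $d\ge3$ and $n\ge2$,
$$-\frac{2n(n-1)}{d+2}<\delta_n<0,\tag{1.4}$$
and for $n\to\infty$ at fixed $d$,
$$\boxed{\;\delta_n=-\frac{K}{d^2-3}\,n^2+\left[1-\frac{(d^2-1)K-\Omega}{2(d^2-3)}\right]n+O(1).\;}\tag{1.5}$$
The algebraic functions $K(d)$ and $\Omega(d)$ are given in Eqs. (4.1) and (4.10).

Section V deals with the $O(1/d)$ approximation for all $n$. The results are discussed in the Conclusion, and three technical steps are carried out in the Appendices.

## II. THE MIXING MATRIX AS A DIFFUSION OPERATOR

Let $V$ be the space of real traceless $d\times d$ matrices, with $a\cdot b={\rm tr}\,ab^T$. Any component of an operator built of $2n$ gradients is a homogeneous polynomial $F(a)$ of degree $2n$ in $a_{ij}=\partial_i\theta_j\in V$. We denote the space of these polynomials by $\Pi_n$.

The one-loop result of [4] (Sec. VI B and Eqs. (B1), (B2) there) states that the matrix of critical dimensions on $\Pi_n$ is
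$$\varepsilon\left[n-\frac{\mathcal L}{d^2-3}\right]+O(\varepsilon^2),\qquad\mathcal LF=\frac{d(d+2)}2\,\frac{\partial^2F}{\partial a_{ij}\partial a_{lm}}\,\big\langle k_ik_l\,(Pa^TPaP)_{jm}\big\rangle.\tag{2.1}$$
Here $k$ is uniformly distributed on the unit sphere and $P=1-kk^T$. Working with polynomials on $V$ automatically takes account of the linear relations between operators in low dimensions.

Given $k$, let $w$ be a centered Gaussian vector with covariance $P$. Define a random linear map of $V$ by $Xa=k\,w^TaP$. Then
$$\mathcal LF=\tfrac12d(d+2)\,\big\langle F''(a)[Xa,Xa]\big\rangle,\qquad X^2=0,\tag{2.2}$$
where the second relation follows from $w\perp k$.

Hence $\mathcal L$ generates the linear diffusion $da_t=dB_t\,a_t$, in which $B_t$ is a Brownian motion with covariance $d(d+2)\langle X\otimes X\rangle$. Since $X^2=0$, the Itô and Stratonovich forms of this equation coincide.

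The symbol of $\mathcal L$ is
$$J(a,b)=d(d+2)\big\langle(b\cdot Xa)^2\big\rangle=d(d+2)\big\langle|PaPb^Tk|^2\big\rangle,\tag{2.3}$$
a nonnegative quadratic form in each argument. For any smooth function $f$,
$$e^{-2nf}\mathcal Le^{2nf}=2n^2J(a,\nabla f)+2n\,\mathcal Lf.\tag{2.4}$$

Write $a=S+W$, with $S$ symmetric and $W$ antisymmetric, and let $T$ be the symmetric part of $b$. Then
$$|PaPb^Tk|^2=|ab^Tk-(k^TTk)\,ak|^2-[k^Tab^Tk-(k^TSk)(k^TTk)]^2.$$
With $h=1/(d+4)$ and $h'=1/(d+6)$, averaging over the sphere gives
$$\begin{aligned}J={}&(d+1)\,{\rm tr}(a^Ta\,b^Tb)-{\rm tr}(ab^Tab^T)-(a\cdot b)^2-4\,{\rm tr}(Tb\,a^Ta)\\&+2h\big[|T|^2|a|^2+2(S\cdot T)(a\cdot b)+4\,{\rm tr}(T^2a^Ta)+4\,{\rm tr}\big((ST+TS)ab^T\big)\big]\\&-4hh'\big[|S|^2|T|^2+2(S\cdot T)^2+8\,{\rm tr}(S^2T^2)+4\,{\rm tr}(STST)\big].\end{aligned}\tag{2.5}$$

For $n=1$ one finds $\mathcal L|a|^2=(d^2-3)|a|^2+{\rm tr}\,a^2$ and $\mathcal L\,{\rm tr}\,a^2=0$. Therefore
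$$F_1=|S|^2+\tau_1|W|^2,\qquad\tau_1=\frac{d^2-4}{d^2-2},\tag{2.6}$$
is an eigenfunction with eigenvalue $d^2-3$. This is the known absence of an anomaly in $S_2$.

## III. THE LEADING EXPONENT AND THE ANISOTROPIC SECTORS

From now on $d\ge3$. We first show that, for $a_0\ne0$ and $t>0$, the support of $a_t$ contains an open set. By the support theorem [12], it contains all points $(1+X_m)\cdots(1+X_1)a_0$, with arbitrary choices of $k_j$ and $w_j\perp k_j$. There are three cases.

(i) Suppose $a\neq0$ is singular. Choose $k$ outside the ranges of $a$ and $a^T$, and not an eigenvector of $a$. Choose $w\perp k$ with $w^Tak\ne0$. Then $Xa=kp^T$, where $p=a^Tw-(w^Tak)k$ lies outside the range of $a^T$. The rank of $a+Xa$ therefore exceeds that of $a$, and finitely many steps lead to an invertible matrix.

(ii) Suppose $a$ is invertible and antisymmetric. Then $PaP\ne0$, and a small step gives an invertible matrix that is not antisymmetric.

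(iii) Suppose $a$ is invertible and not antisymmetric. Then $k^Ta^{-1}k\ne0$ for a dense set of $k$. For such $k$ the matrix $PaP$ is invertible on $k^\perp$, so $Xa$ runs through all $kp^T$ with $p\perp k$. These matrices span $V$. By the inverse function theorem, $d^2-1$ small steps fill a neighborhood of $a$.

A nonzero polynomial cannot vanish on an open set. Hence $e^{t\mathcal L}F(a_0)=\mathbb E\,F(a_t)$ is strictly positive for $a_0\ne0$ whenever $F\in\Pi_n$ is nonnegative and nonzero. In other words, $e^{t\mathcal L}$ maps the cone of nonnegative polynomials, with the origin removed, into its interior.

The Perron–Frobenius theorem for cones [13] now applies. *The operator $\mathcal L$ on $\Pi_n$ has a real simple eigenvalue $\Lambda_n$, larger than the real part of every other eigenvalue, and its eigenfunction $F_n$ is positive on $V\setminus\{0\}$.*

By uniqueness, $F_n$ is $O(d)$ invariant. Being positive, it is not a total derivative, so it survives when total derivatives are discarded. The left eigenvector is strictly positive on the cone, so the Taylor term $(r^Tar)^{2n}$ of $S_{2n}$ has a nonzero component along $F_n$. Thus
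$$\delta_n=n-\frac{\Lambda_n}{d^2-3}.\tag{3.1}$$

In particular, every irreducible tensor operator of nonzero rank in the family $(\partial\theta)^{2n}$ has a first-order dimension with real part strictly above $\varepsilon\delta_n$. This settles the comparison of the isotropic sector with the sectors $l\le4n$, which was left open in Sec. VI E of [4].

Next let $G=(F_{n-1}F_{n+1})^{1/2}$, with $F_0=1$ and $\Lambda_0=0$. The ratio $F_{n+1}/F_{n-1}$ is homogeneous of degree four, so it is not constant on any open set. The Schwarz inequality is therefore strict:
$$\mathbb E\,G(a_1)<e^{(\Lambda_{n-1}+\Lambda_{n+1})/2}G(a_0).$$
Start the process at a point where $F_n/G$ is maximal, and use $\mathbb E\,F_n(a_1)=e^{\Lambda_n}F_n(a_0)$. This gives $2\Lambda_n<\Lambda_{n-1}+\Lambda_{n+1}$. So $\delta_n$ is strictly concave. Since $\delta_0=\delta_1=0$, it is negative and decreasing for $n\ge2$.

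We shall also need a comparison principle. Let $F$ be smooth and homogeneous of degree $2n$. Then
$$\mathcal LF\le\Lambda_nF\ \text{ at a local maximum of }F/F_n,\qquad\mathcal LF\ge\Lambda_nF\ \text{ at a local minimum}.\tag{3.2}$$
Indeed, if the extremal value is $c$, then $F-cF_n$ vanishes at that point and has a semidefinite Hessian there.

## IV. EXPONENTS OF HIGH ORDER IN $d$ DIMENSIONS

### A. The extremal gradient and bounds for all $n$

Define
$$\begin{gathered}\kappa=\sqrt{\frac{d^2-4}{d(d+4)}},\qquad\alpha=\frac{d^2}{d+6},\qquad\beta=d-2,\qquad\gamma=\beta+d\kappa(1+\kappa),\\E=2\gamma-\alpha-\beta,\qquad x=\frac{\gamma-\beta}E,\qquad y=\frac{\gamma-\alpha}E=1-x,\qquad K=\frac{\gamma^2-\alpha\beta}E.\end{gathered}\tag{4.1}$$
Thus $K$ is the maximum over $\eta$ of $\alpha(1-\eta)^2+\beta\eta^2+2\gamma\eta(1-\eta)$, attained at $\eta=y$.

Let $e_{ij}$ be the matrix units, and consider the planar matrices
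$$a=s(e_{12}+e_{21})+\omega(e_{12}-e_{21}),\qquad2b=s'(e_{12}+e_{21})+\omega'(e_{12}-e_{21}).$$
For these, Eq. (2.5) becomes
$$2J=\alpha s^2s'^2+\beta\omega^2\omega'^2+2(\beta+d\kappa^2)ss'\omega\omega'+d\,s^2\omega'^2+d\kappa^2\omega^2s'^2.$$
Normalize $a\cdot b=ss'+\omega\omega'=1$, and put $\eta=\omega\omega'$ and $e^\phi=s\omega'/(\kappa\omega s')$. Then
$$2J=K-E(\eta-y)^2+2d\kappa\,\eta(1-\eta)(\cosh\phi-1).\tag{4.2}$$

This expression is stationary at $\eta=y$, $\phi=0$. The corresponding pair is $a_*=S_*+W_*$ and $b_*=S_*+\kappa W_*$, with $2s^2=x$ and $2\kappa\omega^2=y$.

The stabilizer $G_*$ of $a_*$ under the maps $a\to\pm RaR^T$, $R\in O(d)$, consists of the reflections of axes 1 and 2 (with a compensating overall sign) and the group $O(d-2)$. It fixes only planar matrices. Stationarity within the plane therefore implies stationarity in all directions:
$$J(a_*,b_*)=K/2,\qquad\partial_aJ(a_*,b_*)=Kb_*,\qquad\partial_bJ(a_*,b_*)=Ka_*.\tag{4.3}$$

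The essential fact is that this saddle point is a global one. For $\kappa\le\tau\le1$ let $q_\tau=|S|^2+\tau|W|^2$. Let $E_\tau,x_\tau,y_\tau,K_\tau$ be given by (4.1) with $\gamma$ replaced by
$$\gamma_\tau=\beta+d\kappa^2+\tfrac12d\,(\tau+\kappa^2/\tau)\ge\gamma_\kappa=\gamma.$$
It is proved in Appendix A that
$$2J(a,S+\tau W)\le K_\tau\,q_\tau^2\qquad\text{for all }a\in V.\tag{4.4}$$
For $\tau=\kappa$, equality with $a\ne0$ holds only on the set $\mathcal O$ of rotated and rescaled copies of $a_*$. Near $\mathcal O$, the deficit is at least a constant times the squared distance to $\mathcal O$.

Two bounds follow. First, the Schwarz inequality for the form $J(\cdot,b_*)$, together with (4.3), gives $2J(a,b_*)\ge K(b_*\cdot a)^2$. So $F=(b_*\cdot a)^{2n}$ obeys $\mathcal LF\ge Kn(n-\frac12)F$.

Second, $\tau_1\in[\kappa,1]$, and (2.6) and (4.4) give
$$\mathcal LF_1^n\le\big[(d^2-3)n+K_{\tau_1}n(n-1)\big]F_1^n.$$
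By (3.2), for every $n\ge1$,
$$-\frac{K_{\tau_1}\,n(n-1)}{d^2-3}\le\delta_n\le n-\frac{K\,n(n-\frac12)}{d^2-3}.\tag{4.5}$$

Since $\alpha\le\beta$ and $d\ge3$,
$$2K_{\tau_1}\le\beta+\gamma_{\tau_1}=4d-10+19h-\frac d{d^2-2}<4d-8+4h<\frac{4(d^2-3)}{d+2}.$$
Together with Sec. III, this proves (1.4). The vector field is less intermittent than the scalar at every order and in every dimension $d\ge3$. This had been observed in [4] for $n\le6$ and large $d$.

### B. Fluctuations and the term linear in $n$

Write $q=q_\kappa$. In (2.4) take $f=\frac12\ln q-\psi$, where $\psi$ is even, rotation invariant and homogeneous of degree zero. Then
$$e^{-2nf}\mathcal Le^{2nf}=Kn^2+2n^2\mathcal H[\psi]+n\mathcal R[\psi],\qquad\mathcal H=J(a,\nabla f)-\frac K2,\quad\mathcal R=2\mathcal Lf.\tag{4.6}$$
The quantity $\mathcal H$ is convex in $\nabla\psi$, and $\mathcal H[0]\le0$ by (4.4).

Near $\mathcal O$, such functions $\psi$ correspond to $G_*$-invariant functions of a coordinate $\xi$ on a slice through $a_*$ transverse to $\mathcal O$. The slice has dimension $(d-1)^2$. It splits into the pairwise inequivalent, absolutely irreducible representations of $G_*$ listed in Table I. By Schur's lemma and (4.3),
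$$\mathcal H[\psi]=\sum_i\big[-U_i|\xi_i|^2+D_i\,\xi_i\cdot\partial_i\psi+C_i|\partial_i\psi|^2\big]+\dots,\tag{4.7}$$
where the omitted terms are of third order in $(\xi,\partial\psi)$. The statement after (4.4) gives $U_i>0$.

With $p=-\partial\psi$, each bracket takes the form $A\xi^2-B\xi p+Cp^2$ after a shift $p\to p+{\rm const}\cdot\xi$. Such a shift preserves the discriminant
$$\nu_i^2=D_i^2+4U_iC_i=B_i^2-4A_iC_i.\tag{4.8}$$
The coefficients are derived in Appendix B.

**Table I.** Modes transverse to $\mathcal O$ and their multiplicities $m_i$. Modes IV and V involve only the axes $3,\dots,d$.

| Mode | $m_i$ | $A$ | $B$ | $C$ |
|---|---|---|---|---|
| I: ratio $\omega/s$ | $1$ | $2d\kappa xy$ | $2d\kappa$ | $\frac12\left(\frac{d\kappa}{xy}-E\right)$ |
| II: ${\rm diag}(1,1,\frac{-2}{d-2},\dots)$ | $1$ | $\frac12\left(\alpha x+\frac{d^2-4}d\kappa y\right)$ | $K+4dhy-2(d+2)(d-3)h'x$ | $\frac12\left(\alpha x+\frac{d^2hy}\kappa\right)$ |
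| III$_\pm$: tilt of $W$ relative to $S$ | $d-2$ each | $A_\pm$ | $B_\pm$ | $C_\pm$ |
| IV: symmetric traceless | $\frac12d(d-3)$ | $2h'x$ | $K+2(d+2)(h'x+hy)$ | $2h'x+\frac{2hy}\kappa$ |
| V: antisymmetric | $\frac12(d-2)(d-3)$ | $2hx$ | $K+2-4hx$ | $0$ |

With $\zeta=\sqrt{y/(\kappa x)}$, the remaining entries are
$$\begin{aligned}A_\pm&=-\frac{xy}{4\kappa}\big[d-5+8h+(6d-10+16h)\kappa+(d-1)\kappa^2\big],\\B_\pm&=K-\frac x2\Big\{d-7+16h+(d+1)\kappa-\zeta^2\big[d-5+8h+(d-1+8h)\kappa\big]\pm2h\zeta\big[d-2-(d+2)\kappa\big]\Big\},\\4C_\pm&=\frac{d+1}{\zeta^2}-2(d-1)+16h-48hh'+(d-3+16h)\zeta^2\pm4h\Big[(d-2)\zeta-\frac{d+2}\zeta\Big].\end{aligned}\tag{4.9}$$
The constant in (1.5) is the sum of the positive roots of (4.8),
$$\Omega=\sum_im_i\nu_i.\tag{4.10}$$

For each mode, either $C_i>0$, or $C_i=0$ and $D_i=B_i>0$ (Appendix B). The equation $C_i\chi_i^2+D_i\chi_i=U_i$ therefore has a positive root, and $D_i+2C_i\chi_i=\nu_i>0$ for this root. The function
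$$\psi_2=\tfrac12\sum_i\chi_i|\xi_i|^2$$
cancels the quadratic part of (4.7). It is proved in Appendix C that
$$\Lambda_n=Kn^2+\mathcal R_0\,n+O(1),\qquad\mathcal R_0=\mathcal R[\psi_2](a_*).\tag{4.11}$$

It remains to compute $\mathcal R_0$. For $\psi=\psi_2$, consider the vector field
$$Y=\tfrac12\partial_bJ(a,\nabla f)=d(d+2)\big\langle(\nabla f\cdot Xa)\,Xa\big\rangle.$$
Since $X^2=0$ and ${\rm tr}\,X=0$, its divergence is $2\mathcal Lf=\mathcal R$.

By (4.3), the field $Y-\frac12Ka$ vanishes on $\mathcal O$. Differentiating (4.7) with respect to $\partial\psi$ gives
$$Y\cdot\nabla\xi_i=-\tfrac12\nu_i\xi_i+O(|\xi|^2).$$
So the Jacobian of $Y-\frac12Ka$ at $a_*$ annihilates the tangent space of $\mathcal O$, and has eigenvalues $-\nu_i/2$ on the quotient. Taking the trace,
$$\mathcal R_0=\tfrac12\big[(d^2-1)K-\Omega\big].\tag{4.12}$$
Equations (3.1), (4.11) and (4.12) give (1.5).

### C. Three dimensions

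For $d=3$ one has $\alpha=\beta=1$, $x=y=\frac12$ and $\kappa=\sqrt{5/21}$. Hence
$$K=\frac{19+\sqrt{105}}{14},\qquad K_{\tau_1}=\frac{15}7.$$
Modes IV and V are absent, and the two tilt frequencies coincide:
$$\nu_{\rm I}^2=\frac{210+10\sqrt{105}}{49},\qquad\nu_{\rm II}^2=\frac{228}{49}+\frac{512\sqrt{105}}{2205},\qquad\nu_{\rm III}^2=\frac{459}{98}+\frac{10411\sqrt{105}}{30870}.$$
Thus $\Omega=\nu_{\rm I}+\nu_{\rm II}+2\nu_{\rm III}\approx10.8831$, and
$$\delta_n=-\frac{19+\sqrt{105}}{84}\,n^2+\left(\frac\Omega{12}+\frac{2-\sqrt{105}}{21}\right)n+O(1).\tag{4.13}$$
The two coefficients are approximately $-0.34818$ and $0.51421$. The ratio $\delta_n/\delta_n^{\rm sc}$ tends to $0.870\ldots$

Table II compares (4.13) with the eigenvalues published in [7]. No parameter is fitted. The difference stays between 0.1 and 0.2 while $|\delta_n|$ grows by a factor of forty.

**Table II.** Values of $-\delta_n$ for $d=3$.

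| $n$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|
| Ref. [7] | 0.546 | 1.75 | 3.66 | 6.27 | 9.58 | 13.6 | 18.3 | 23.7 |
| Two terms of (4.13) | 0.364 | 1.59 | 3.51 | 6.13 | 9.45 | 13.46 | 18.17 | 23.57 |

## V. LEADING AND CORRECTION EXPONENTS FOR LARGE $d$

For large $d$ the relevant operators are products of the traces $\phi_k={\rm tr}(aa^T)^k$. Their dimensions are $-\varepsilon m/d$, where $m$ is an eigenvalue of the matrix constructed in Appendix B of [4] (see also Sec. 4 of [8]). With $\partial_k=\partial/\partial\phi_k$, that matrix is
$$\begin{gathered}\mathcal M_n=\mathcal D+\phi_1\partial_1-n,\\\mathcal D=\sum_kk(k-1)\phi_k\partial_k+\sum_{j,k}\big[(j+k)\phi_j\phi_k\partial_{j+k}+2jk\,\phi_{j+k}\partial_j\partial_k\big].\end{gathered}\tag{5.1}$$

The operator $\mathcal D$ is the Laplace–Beltrami operator of the zonal polynomials $Z_\lambda$, with the $\phi_k$ as power sums. We use the following standard facts [14].

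- The $Z_\lambda$, suitably normalized, are orthonormal in the scalar product for which $\phi_k^\dagger=2k\partial_k$.
- The eigenvalue of $\mathcal D$ on $Z_\lambda$ is $2\sum_i\lambda_i(\lambda_i-i)$. It increases with the dominance order of partitions.
- The Pieri rule reads $\phi_1Z_\mu=\sum_\lambda u_{\lambda\mu}Z_\lambda$, where $\lambda$ is $\mu$ with one box added and $u_{\lambda\mu}>0$ is given by
$$u_{\lambda\mu}^2=2\prod_{\rm column}\frac{b_\lambda}{b_\mu}\prod_{\rm row}\frac{b_\mu}{b_\lambda},\qquad b=\frac{2\,{\rm arm}+{\rm leg}+1}{2\,{\rm arm}+{\rm leg}+2}.\tag{5.2}$$
The products run over the boxes of $\mu$ in the column and in the row of the added box.

Since $\phi_1\partial_1=\frac12\phi_1\phi_1^\dagger$ has its spectrum in $[0,n]$, the matrix $\mathcal M_n$ is self-adjoint and $\mathcal M_n\le\mathcal D$.

Let $n\ge2$. By (5.2), the mean and variance of $\mathcal M_n$ in the state $Z_{(n)}$ are
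$$\bar m_n=2n^2-3n+\frac n{2n-1},\qquad\frac{4n(n-1)^2}{(2n-1)^2(2n-3)}\le\frac89.$$
The second eigenvalue of $\mathcal M_n$ is at most that of $\mathcal D$, which is $2n^2-6n+2$. This lies below $\bar m_n$ by more than $\frac32(2n-1)$. The Rayleigh and Temple inequalities [15] then enclose the top eigenvalue for every $n\ge2$:
$$0\le m_n^{\max}-\left(2n^2-3n+\frac n{2n-1}\right)\le\frac{16}{27(2n-1)}.\tag{5.3}$$
For $n=6$ this gives the interval $[54.545,\,54.600]$, and [4] found 54.572.

For the correction exponents, write $\lambda=(n-k,\mu)$ with $|\mu|=k$, and call $k$ the level. On this level,
$$\mathcal D=2(n-k)(n-k-1)-2k+\mathcal D|_{\deg k}.$$
Fix $k$ and let $n\to\infty$. If a box is added to the first row, the product in (5.2) telescopes and gives $u=1+O(1/n)$. If a box is added to $\mu$, then $u$ equals the Pieri coefficient of $\mu$ itself, up to $O(1/n)$.

The diagonal block of $\phi_1\partial_1$ on level $k$ is therefore $\frac12+\phi_1\partial_1|_{\deg k}+O(1/n)$. The blocks connecting neighboring levels are bounded, and all other blocks vanish.

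The diagonal blocks of $\mathcal M_n$ on levels $j\le k$ have their spectra at $2n^2-(4j+3)n+O(1)$. On the span of all levels above $k$,
$$\mathcal M_n\le\mathcal D\le2n^2-(4k+6)n+O(1).$$
Bounded couplings across gaps of order $n$ move the eigenvalues by $O(1/n)$ [15]. Consequently, the top of the spectrum consists of groups labelled by $k=0,1,2,\dots$, and the $k$th group is
$$m=2(n-k)(n-k-1)-n-k+\tfrac12+m'+O(1/n),\qquad m'\in{\rm spec}\,\mathcal M_k.\tag{5.4}$$
Here $\mathcal M_0=\mathcal M_1=0$, and the eigenvalues of $\mathcal M_2$ are $\pm2\sqrt2$.

The spectrum of a high-order family thus reproduces, group by group, the spectra of the lower-order ones. Already for $n=6$, the groups $k=1,2$ give 33.5, 19.33 and 13.67, against 33.612, 19.554 and 13.834 in [4]. Empirical laws for the upper branches were first proposed in [8]. What is added here is the derivation, for every branch and with error estimates.

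As a further check, Table I gives $K=2d-6+O(1/d)$ and $\Omega/K=d^2-d-1+o(1)$ for large $d$. The two terms of (1.5) then reduce to $(-2n^2+3n)/d$, in agreement with (5.3).

## VI. CONCLUSION

The one-loop mixing problem of the model (1.2) has been analysed for all orders $n$ and all dimensions $d\ge3$. The leading dimension is simple and isotropic, and it lies strictly between the scalar value and zero. Its growth with $n$ is given by (1.5) up to a bounded remainder. The coefficients are determined by a planar gradient with a definite ratio of vorticity to strain, and by the fluctuations about it.

According to Sec. 4 of [8], the one-loop dimensions for a vector advected by the stirred NS velocity follow from the present ones by replacing $\varepsilon$ with one third of the forcing exponent. The results therefore hold for that model as well.

The constant term in (1.5), the ordering of the anisotropic sectors among themselves, and the higher orders in $\varepsilon$ have not been determined. For the NS problem itself, the example suggests that heavily mixing families may be easier to treat as functions on the space of gradients than in a basis of monomials.

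## APPENDIX A: PROOF OF THE INEQUALITY (4.4)

Put $\sigma=|S|^2$ and $u=|W|^2$. For $b=S+\tau W$, Eq. (2.5) becomes
$$J=g_0\,{\rm tr}S^4+6h'\sigma^2+d\tau^2\,{\rm tr}W^4+(2+4\tau)h\,\sigma u+\tfrac12g_1|[S,W]|^2+g_2|SW|^2-q_\tau^2,$$
where
$$g_0=d(d+2)h',\qquad g_1=2d\tau-(1+\tau)^2,\qquad g_2=(d+2)(1+\tau^2)-4(1+\tau)+8(1+2\tau)h.$$

For planar matrices, ${\rm tr}S^4=\sigma^2/2$, ${\rm tr}W^4=u^2/2$, $|[S,W]|^2=2\sigma u$ and $|SW|^2=\sigma u/2$. In that case $2J=K_\tau q_\tau^2-E_\tau\ell^2$, with $\ell=y_\tau\sigma-x_\tau\tau u$. For a general matrix, the deficit $\Phi=\frac12K_\tau q_\tau^2-J$ is therefore
$$\begin{aligned}\Phi={}&\tfrac12E_\tau\ell^2-g_0\big({\rm tr}S^4-\tfrac12\sigma^2\big)+g_1\big(\sigma u-\tfrac12|[S,W]|^2\big)\\&+d\tau^2\big(\tfrac12u^2-{\rm tr}W^4\big)+g_2\big(\tfrac12\sigma u-|SW|^2\big).\end{aligned}\tag{A1}$$

Diagonalize $S$, with largest eigenvalue $\lambda_1$ and smallest eigenvalue $\lambda_2$. The last two terms of (A1) are nonnegative, for three reasons:

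- the singular values of $W$ come in pairs;
- $|SW|^2=\sum_{i<j}W_{ij}^2(\lambda_i^2+\lambda_j^2)\le\sigma u/2$;
- $g_2\ge1-4\tau+5\tau^2>0$.

Let $z=\frac12(\lambda_1+\lambda_2)^2$ and $\rho=\sum_{i\ge3}\lambda_i^2$. Tracelessness gives $\rho\ge2z/(d-2)$. Moreover,
$$\lambda_1^4+\lambda_2^4=\tfrac12(\sigma-\rho)^2+2z(\sigma-\rho-z),\qquad\sum_{i\ge3}\lambda_i^4\le\rho(\sigma-\rho).$$
It follows that
$${\rm tr}S^4-\tfrac12\sigma^2\le2z\sigma-2(z+\rho/2)^2.$$
Also,
$$\sigma u-\tfrac12|[S,W]|^2=u(z+\rho)+\Sigma,\qquad\Sigma=\sum_{i<j}W_{ij}^2\big[(\lambda_1-\lambda_2)^2-(\lambda_i-\lambda_j)^2\big]\ge0.$$

Since $\alpha\le\beta$, we have $x_\tau\le\frac12\le y_\tau$, and hence $\sigma\le2|\ell|+\tau u$. Substituting these estimates into (A1),
$$\begin{aligned}\Phi\ge{}&\left[\tfrac12E_\tau\ell^2-4g_0|\ell|z+2g_0\frac{(d-1)^2}{(d-2)^2}z^2\right]\\&+\tau u(z+\rho)\left[\frac{g_1}\tau-2g_0\frac{d-2}d\right]+g_1\Sigma.\end{aligned}\tag{A2}$$

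The first bracket is positive definite in $(|\ell|,z)$. Indeed, $\kappa\ge(d-2)/d$ gives
$$E_\tau\ge2d\kappa(1+\kappa)\ge\frac{4(d-1)(d-2)}d,$$
so that $E_\tau(d-1)^2/(d-2)^2>4(d-1)>4g_0$.

The second bracket, and with it $g_1$, is positive. Indeed, $0.48<\kappa\le\tau\le1$ gives
$$\frac{g_1}\tau=2d-2-\tau-\frac1\tau>2d-4.6>2d-12+\frac{64}{d+6}=2g_0\frac{d-2}d.$$
This proves (4.4).

Now let $\tau=\kappa$ and $q=1$. If $\Phi=0$, then $\ell=0$, so $u>0$. It follows that $z=\rho=0$ and $\Sigma=0$, which means $a\in\mathcal O$.

Near $\mathcal O$, the three terms of (A2) control the three parts of the distance to $\mathcal O$. The quantity $z+\rho$ is the squared distance of $S$ from $\frac12(\lambda_1-\lambda_2)\,{\rm diag}(1,-1,0,\dots)$. The sum $\Sigma$ controls the squares of all components of $W$ other than $W_{12}$. The quantity $\ell$ measures the deviation of $u/\sigma$ from its extremal value. Hence $\Phi\ge{\rm const}\cdot{\rm dist}(a,\mathcal O)^2$.

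## APPENDIX B: THE COEFFICIENTS IN TABLE I

The function $J/(a\cdot b)^2$ is stationary at $(a_*,b_*)$. To obtain (4.7), it therefore suffices to expand it to second order along
$$a=a_*+\xi e,\qquad b=S+\kappa W+pe^*.$$
Here $e$ is a direction in the given mode, and $e^*$ annihilates the tangent space of $\mathcal O$, with $e\cdot e^*=1$. For modes II, IV and V one can take $e^*=e$. The shift of $p$ then allows us to use $b=b_*+pe$.

**Mode I.** Take $\xi$ to be the increment of $\ln(\omega/s)$. The conjugate variable is $p=\eta-y$, and to first order $\phi=p/(xy)-2\xi$. The first row of the table follows from (4.2). In particular, $\nu_{\rm I}^2=4d\kappa Exy$.

**Modes IV and V.** The matrices $a$ and $b$ are block diagonal, so the single traces in (2.5) give no quadratic terms. The products of traces are evaluated with
$$|S_*|^2=|T_*|^2=S_*\cdot T_*=x,\qquad|a_*|^2=x+y/\kappa,\qquad a_*\cdot b_*=1.$$
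The denominator $(a\cdot b)^2$ contributes $-K\xi p$. This gives the last two rows.

**Mode II.** The products of traces give the same form as for mode IV. The single traces are evaluated by adding multiples of the $2\times2$ unit matrix to $a_*$ and $b_*$. For $|e|=1$ they contribute
$$\frac{d-2}{2d}\Big\{\big[g_0x+(d+2)\kappa y\big]\xi^2+4(g_0x-dhy)\,\xi p+\big[g_0x+d(d+2)hy/\kappa\big]p^2\Big\}.$$
The sum of the two parts is the second row.

**Modes III.** Let $\mathbf a_\pm=\mathbf s\pm\boldsymbol\omega$ and $\mathbf b_\pm=\mathbf t\pm\mathbf z$ be vectors orthogonal to the first basis vector $\mathbf e_1$. Put
$$a=\mathbf e_1\mathbf a_+^T+\mathbf a_-\mathbf e_1^T,\qquad b=\mathbf e_1\mathbf b_+^T+\mathbf b_-\mathbf e_1^T,\qquad c_\pm=(\mathbf a_\pm\mathbf b_\pm),$$
where parentheses denote scalar products. Then $a\cdot b=c_++c_-$, and (2.5) reduces to
$$\begin{aligned}J={}&(d+1)\mathbf a_-^2\mathbf b_-^2+d\,c_+^2-c_-^2-(c_++c_-)^2-4\big[(\mathbf t\mathbf b_-)\mathbf a_-^2+(\mathbf t\mathbf a_+)c_+\big]\\&+4h\big[\mathbf t^2(\mathbf a_+^2+3\mathbf a_-^2)+2(\mathbf t\mathbf a_+)^2+2(\mathbf s\mathbf t)(3c_++c_-)+2(\mathbf s\mathbf a_-)(\mathbf t\mathbf b_-)+2(\mathbf s\mathbf b_-)(\mathbf t\mathbf a_-)\big]\\&-48hh'\big[\mathbf s^2\mathbf t^2+2(\mathbf s\mathbf t)^2\big].\end{aligned}$$
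In components along axes 2 and 3, the required path is
$$\mathbf s=(s,0),\qquad\boldsymbol\omega=(\omega,\omega\xi),\qquad\mathbf t=\Big(s,-\frac p{2s}\Big),\qquad\mathbf z=\Big(\kappa\omega,\ \kappa\omega\xi+\frac p{2\omega}\Big).$$
Expanding $J/(c_++c_-)^2$ with $s^2=x/2$ and $\omega/s=\zeta$ gives (4.9) with the upper signs. Exchanging axes 1 and 2 reverses $\omega$ and gives the lower signs. As a check, (A1) gives $A_\pm=-(3g_1+g_2)xy/(4\kappa)$ at $\tau=\kappa$, which agrees with (4.9).

**Signs.** Every $C_i=J(a_*,e^*)$ is nonnegative. The table shows that $B>0$ for modes I, IV and V, and that $C>0$ for mode II.

For mode III$_+$, take $k$ in the $(1,3)$ plane, and let $k'\perp k$ be a unit vector in the same plane. Then
$$Pa_*Pe^{*T}k=(s-\omega)\,k_1'\,(k^Te^*k')\,\mathbf e_2.$$
This does not vanish identically, because $\zeta>1$. Hence $C_+>0$, and in the same way $C_->0$.

## APPENDIX C: PROOF OF THE ESTIMATE (4.11)

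Below, $c,c',c''$ denote positive constants independent of $n$, and $\bar\Lambda=Kn^2+\mathcal R_0n$.

**Local trial functions.** Let $\mathcal E=\sum_i\nu_i\,\xi_i\cdot\partial_i$. By (4.7), adding to $\psi_2$ a homogeneous polynomial $\psi_j$ of degree $j\ge3$ changes $\mathcal H$ by $\mathcal E\psi_j+O(|\xi|^{j+1})$. The operator $\mathcal E$ commutes with $G_*$ and multiplies each nonconstant monomial by a positive number.

We can therefore choose an invariant cubic $\psi_3$ such that $\mathcal H[\psi_2+\psi_3]=O(|\xi|^4)$. For a large constant $M$, the functions $\psi^\pm=\psi_2+\psi_3\pm M|\xi|^4$ then satisfy
$$\pm\mathcal H[\psi^\pm]\ge|\xi|^4\qquad\text{near }\xi=0.$$

Next, $\mathcal R[\psi^\pm]=\mathcal R_0+\mathcal R_1(\xi)+O(|\xi|^2)$, with the same invariant linear form $\mathcal R_1$ for both signs. Choose a linear $\psi_1$ with $2\mathcal E\psi_1=-\mathcal R_1$, and put
$$F_\pm=q^n\exp(-2n\psi^\pm-2\psi_1).$$
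Apply (4.6) with $\psi=\psi^\pm+\psi_1/n$. The terms of order $n|\xi|$ cancel, leaving
$$\mathcal LF_\pm/F_\pm=\bar\Lambda+2n^2\mathcal H[\psi^\pm]+O(n|\xi|^2+1).$$
Consequently, in a fixed tube around $\mathcal O$,
$$\pm\big(\mathcal LF_\pm/F_\pm-\bar\Lambda\big)\ge n^2|\xi|^4-c.\tag{C1}$$
Shrink the tube so that $\psi^\pm$ are comparable to $|\xi|^2$ in it. Fix $\delta>0$ so small that the sets $\{\psi^\pm\le3\delta\}$ lie inside the tube.

**Upper bound.** Let $\vartheta$ be a smooth function with $0\le\vartheta'\le1$, equal to $t$ for $t\le\delta$ and constant for $t\ge2\delta$. In $F_-$, replace $\psi^-$ by $\vartheta(\psi^-)$ and cut $\psi_1$ off smoothly between the same levels. Extend both as constants outside the tube. This defines a smooth positive function $F$ on $V\setminus\{0\}$.

By convexity,
$$\mathcal H[\vartheta(\psi^-)]\le(1-\vartheta')\mathcal H[0]+\vartheta'\,\mathcal H[\psi^-].$$
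By Appendix A and compactness, this is at most $-c'$ outside $\{\psi^-<\delta\}$. In that region the term $2n^2\mathcal H$ in (4.6) outweighs the remaining $O(n)$ terms. Inside $\{\psi^-<\delta\}$, Eq. (C1) applies.

Thus $\mathcal LF\le(\bar\Lambda+c)F$ everywhere for large $n$. At a minimum of $F/F_n$, Eq. (3.2) gives $\Lambda_n\le\bar\Lambda+c$.

**Lower bound.** On $\{\psi^+\le3\delta\}$, consider
$$F=F_+-e^{-4n\delta}q^n.$$
For large $n$ it is positive on $\mathcal O$ and negative on the boundary. Hence $F/F_n$ has a positive interior maximum.

Put $\Lambda'=\bar\Lambda-c-1$. By (C1) and $\mathcal H[0]\le0$,
$$(\mathcal L-\Lambda')F\ge(1+n^2|\xi|^4)F_+-c'n\,e^{-4n\delta}q^n.$$
Where $\psi^+\le\delta$, the first term is at least $c''e^{-2n\delta}q^n$. Where $\psi^+\ge\delta$ and $F>0$, it is at least $c''n^2e^{-4n\delta}q^n$. In both cases it exceeds the second term for large $n$.

Thus $\mathcal LF\ge\Lambda'F$ at the maximum, and (3.2) gives $\Lambda_n\ge\bar\Lambda-c-1$. This completes the proof of (4.11).
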